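\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\,\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nonexistence of $G_2$-structures with divergence-free torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the $G_2$-structures that induce a given metric, those with divergence-free torsion are the critical points of the $L^2$-norm of the torsion, and they play the role of a Coulomb gauge. Grigorian asked whether critical points and minima exist for every metric. We construct a complete metric on $\R^7$, with holonomy $G_2$ outside a compact set, that is induced by $G_2$-structures of finite energy but by no critical point of finite energy. We then show that every closed spin $7$-manifold has a metric for which no smooth $G_2$-structure minimizes the energy. Finally, for every $N$, we find a metric on $S^7$, and on many other circle bundles, for which every smooth critical point has Morse index greater than $N$.
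\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian metric on a spin $7$-manifold is induced by many $G_2$-structures, which at each point form a copy of $\R P^7$ \cite{Bryant}. Grigorian \cite{Gr} described them by unit sections of an octonion bundle, or equivalently by unit spinors, and showed that the torsion $T$ behaves like a connection $1$-form under a change of section. He proved that the critical points of the energy
\begin{equation}
\cE=\int_M|T|^2\vol
\end{equation}
within a metric class are the $G_2$-structures with $\dv T=0$. This is an analog of the Coulomb gauge, and Uhlenbeck's theorem \cite{Uhl} suggests an existence result. It was left open in \cite[Section 10]{Gr} whether, for a given metric, $\cE$ has a critical point, and whether it has a minimum.

Existence has since been proved when the torsion is suitably small, by a heat flow \cite{Gr2,DGK} and by a gauge-theoretic argument \cite{Gr3}, and the problem has become part of the theory of harmonic geometric structures \cite{LS}. The flow can become singular, and the infimum over a single homotopy class need not be attained, because topology can concentrate at a point at no cost \cite{FLMS,FL}. These facts do not decide what happens over a whole metric class.

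The local model for the problem is that of harmonic maps $\R^7\to S^7$, and the dimension is borderline. Extending \cite{SU,LW}, Li \cite{Li1} proved that stable stationary harmonic maps to $S^7$ are smooth in dimensions up to $6$. In dimension $7$ the singular \emph{equator map} $x\mapsto(x/|x|,0)$ is minimizing \cite{JK,SU}, but stable stationary maps with generic boundary data are smooth \cite{Li2}. For $G_2$-structures there are no boundary data to choose, and the connection is determined by the metric. The aim of this paper is to show that the metric alone can force a singularity. We prove the following.

\begin{enumerate}
\item There is a complete metric on $\R^7$, with holonomy $G_2$ outside a compact set, which is induced by $G_2$-structures with compactly supported torsion, but by none with $T\in L^2$ and $\dv T=0$ (Theorem \ref{thmComplete}).
\item Every closed spin $7$-manifold has a metric for which the infimum of $\cE$ over all smooth $G_2$-structures inducing it is not attained (Theorem \ref{thmMin}).
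\item For every $N$ there is a metric on $S^7$ for which every smooth $G_2$-structure with $\dv T=0$ has Morse index greater than $N$. The same holds on any principal circle bundle $M$ over a closed spin $6$-manifold with $H^1(M;\mathbb{Z}_2)=0$ (Theorem \ref{thmIndex}).
\end{enumerate}

We do not decide whether a closed manifold always has a smooth critical point of some index. The third result shows that no bound on that index can be independent of the metric.

Section \ref{secSpin} collects the background. In Section \ref{secEq} we prove a nearly sharp gradient bound for smooth harmonic maps close to the equator map. This is an analog of the results of Simon and Solomon \cite{SS} and of Edelen and Spolaor \cite{ES} on minimal hypersurfaces near quadratic cones.

The main construction is in Section \ref{secTwist}. We consider metrics $dr^2+f(r)^2h_r$ on $\R^7$, where $h_r$ runs through a path of metrics on $S^6$. Parallel transport around a loop of such metrics can rotate $TS^6$ by $e^{tJ}$, with $J$ the almost complex structure, and for $t=\pi$ this turns every constant spinor into an equator map. We place the loop far out in a region where $f=e^r$. A Pohozaev identity then shows that \emph{every} solution that is nearly parallel at infinity is close to an equator map near the origin. For $t$ slightly smaller and slightly larger than $\pi$ the solutions lie in different homotopy classes. The gradient bound prevents a jump between the two classes, so for some $t$ there is no smooth solution. This gives the first result, in Section \ref{secComplete}.

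In Section \ref{secGlue} we glue small copies of these metrics into a closed manifold, so as to remove any finite set of nondegenerate critical points. In Section \ref{secGeneric} we prove that critical points are nondegenerate for generic metrics. The remaining results follow in Sections \ref{secMin} and \ref{secIndex}. Three technical lemmas are proved in Appendix \ref{app}.

\begin{description}
\item[Conventions] Manifolds are connected. Metrics and $G_2$-structures are smooth, and the space of metrics has the $C^\infty$ topology. Spinor bundles of different metrics are identified as in \cite{BG}, by the positive symmetric map between orthonormal frames. The positive constants $c,C$ may change from line to line.
\end{description}

\section{$G_2$-structures and spinors}\label{secSpin}

Let $(M,g)$ be an oriented Riemannian $7$-manifold. A $G_2$-structure that induces $g$ and the orientation is the same as a spin structure together with a unit section $V$, up to sign, of the real spinor bundle of rank $8$. The other orientation is obtained by changing the sign of the $3$-form and needs no separate treatment. The torsion is given by $\nabla_XV=-T_X\cdot V$, so $\cE(V)=\int|\nabla V|^2\vol$. By \cite[Sections 8 and 10]{Gr}, $\dv T=0$ if and only if
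\begin{equation}
\tau(V):=\nabla^*\nabla V-|\nabla V|^2V=0.
\end{equation}
We call a smooth unit solution a \emph{Coulomb spinor}. Put
\[
Q_V(W)=\int\left(|\nabla W|^2-|\nabla V|^2|W|^2\right)\vol .
\]
On spinors $W$ that are pointwise orthogonal to $V$, this is the second variation. Its index there is the \emph{Morse index} of $V$, and its kernel consists of the \emph{Jacobi fields}. We call $V$ \emph{nondegenerate} if this kernel is zero.

Let $V,V'$ be any smooth unit spinors and $W=V-V'$. Since $\ip{V}{W}=-\ip{V'}{W}=\frac12|W|^2$, for a cutoff function $\chi$ we have
\begin{equation}\label{convex}
\tfrac12\left(Q_V(\chi W)+Q_{V'}(\chi W)\right)=\int\left(|d\chi|^2|W|^2+\chi^2\ip{\tau(V)-\tau(V')}{W}\right)\vol .
\end{equation}

A unit spinor in $H^1_{loc}$ is \emph{stationary} if $\tau(V)=0$ weakly and, for all compactly supported vector fields $X$,
\begin{equation}\label{stat}
\int\left(|\nabla V|^2\dv X-2\ip{\nabla_iV}{\nabla_jV}\nabla_iX_j+2\ip{R(X,e_i)V}{\nabla_iV}\right)\vol=0 .
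\end{equation}
Coulomb spinors are stationary. The index of a stationary spinor is defined using bounded, compactly supported $H^1$ variations.

A stationary spinor lifts to an equivariant stationary harmonic map from the spin frame bundle to $S^7$, with energy density $|\nabla V|^2$ plus a constant (compare \cite{Wood,LS}). So the monotonicity formula is available, and the regularity theory takes the following form.

\begin{theorem}[\cite{Schoen,Evans,Bethuel}]\label{thmReg}
Suppose $V$ is stationary on a ball $B_{2\rho}$ on which $\rho^{-2}g$ has bounded geometry. There are constants $\varepsilon_*$ and $C_l$, depending only on the bounds on the geometry, such that if $\rho^{-5}\int_{B_{2\rho}}|\nabla V|^2\vol\le\varepsilon_*$, then $V$ is smooth on $B_\rho$ with $\rho^l|\nabla^lV|\le C_l$. A sequence of stationary spinors of bounded energy, for smoothly convergent metrics, has a subsequence that converges smoothly away from a closed set of locally finite $5$-dimensional measure.
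\end{theorem}

Applying this on small balls and interpolating, we see that a stationary spinor which is $H^1$-close to a unit spinor of bounded $C^2$-norm is smooth and $C^1$-close to it on smaller sets. In particular, $H^1$-convergence of stationary spinors to a smooth limit is smooth convergence.

Now consider a metric $dr^2+f(r)^2h_r$ on $(0,\infty)\times S^6$, where all the $h_r$ have the same volume form. Put
\[
p=\frac{df}{dr},\qquad ds=\frac{dr}{f},\qquad w=f^5,
\]
and let $\nu$ be Clifford multiplication by $\partial_r$. A subscript $s$ denotes a derivative. Integrals written without $\mathrm{vol}$ are taken with respect to $ds$ and the volume form of $S^6$. We identify spinors along rays by parallel transport. The Dirac operator is then
\[
\Dir=f^{-1}\nu(\partial_s+3p-A),
\]
where $A$ is a copy of the Dirac operator of $(S^6,h_r)$, which is self-adjoint and anticommutes with $\nu$ \cite{BGM}. Squaring and using the Lichnerowicz formula, we find that $f^2\nabla^*\nabla$ differs by a scalar function from
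\begin{equation}
\cL=-\partial_s^2-5p\,\partial_s+A^2-pA+A_s .
\end{equation}
Write $\partial W=(W_s,\nabla^{h}W)$. For a unit spinor $V$ set
\begin{equation}\label{mu}
\mu_V=\ip{\cL V}{V}=|\partial V|^2+\tfrac14\mathrm{Scal}_h-p\ip{AV}{V}+\ip{A_sV}{V}.
\end{equation}
Then $\cL-\mu_V=f^2(\nabla^*\nabla-|\nabla V|^2)$, and in particular $f^2\tau(V)=(\cL-\mu_V)V$.

\section{The equator map}\label{secEq}

In this section $h_r$ is the round metric $h_0$. A constant unit spinor $\xi$ on $\R^7$ satisfies $A\xi=3\xi$, so $A\nu\xi=-3\nu\xi$, and all eigenvalues of $A$ have modulus at least $3$. The map $\nu\xi:\R^7\setminus\{0\}\to S^7$ is an equator map. In the Euclidean case, Coulomb spinors are smooth harmonic maps to $S^7$, and $r^2\nabla^*\nabla=\cL-6$.

For any $f$, the spinor $V=e^{\alpha(s)\nu}\xi$ has $\tau(V)=0$ if and only if
\begin{equation}\label{ode}
\alpha_{ss}+5p\alpha_s=3p\sin2\alpha,
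\end{equation}
and $\mu_V=9+3p+\alpha_s^2-6p\cos^2\alpha$. For $p=1$ this is the equation studied by J\"ager and Kaul \cite{JK}.

\begin{lemma}\label{lemODE}
Suppose that $f=r$ near $0$ and $p\ge1$. For each $a>0$ there is a solution of (\ref{ode}) with $\alpha/r\to a$ as $r\to0$. It satisfies
\[
0<\alpha<\pi/2,\qquad 0<\alpha_s<\sin2\alpha,
\]
and $V=e^{\alpha\nu}\xi$ is a Coulomb spinor on $\R^7$ with $\mu_V\le9+3p$. In the Euclidean case these solutions are dilations of each other, and $\alpha\to\pi/2$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Near $r=0$ we take the unstable manifold of the saddle point $\alpha=0$, whose exponent is $1$. The spinor is continuous and weakly harmonic at the origin, hence smooth. The inequalities hold for small $r$. For $\alpha\in(0,\pi/2)$, we have $\alpha_{ss}>0$ where $\alpha_s=0$, and $(\sin2\alpha-\alpha_s)_s=2(p+\cos2\alpha)\sin2\alpha>0$ where $\alpha_s=\sin2\alpha$. Also $\alpha_s\le2(\pi/2-\alpha)$ keeps $\alpha$ from reaching $\pi/2$. So the inequalities persist, and the other statements follow from them.
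\end{proof}

A \emph{model with center $b$} is a map $\R^7\to S^7$ obtained from $\nu\xi$, or from a Euclidean solution in Lemma \ref{lemODE}, by composing with an element of $O(8)$ and moving the origin to $b$. A model $u_*$ satisfies $|\nabla u_*|^2\le6|x-b|^{-2}$.

\begin{lemma}\label{lemCacc}
Let $u_*$ be a model with center $0$, let $u:B_{2R}\to S^7$ be a smooth harmonic map, and put $W=u-u_*$. Then, with an absolute constant $C$,
\[
\int_{B_R}\left(|\nabla W|^2+|x|^{-2}|W|^2\right)\vol\le C\int_{B_{2R}\setminus B_R}\left(|\nabla W|^2+|x|^{-2}|W|^2\right)\vol .
\]
\end{lemma}

\begin{proof}
We may take $u_*=e^{\alpha\nu}\xi$, allowing $\alpha\equiv\pi/2$. Put $y=\alpha_s$, $\beta=y^2+6\sin^2\alpha$ and $P=\cL-6-\beta$. Then $PW$ is a multiple of $u$, so it is pointwise orthogonal to
\[
W_s-y\nu W=u_s-y\nu u .
\]
Let $Z=\chi W$, where $\chi(s)$ cuts off between the radii $R$ and $2R$. It follows that
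\[
I=-2\int e^{5s}\ip{PZ}{Z_s-y\nu Z}
\]
only contains terms in which $\chi$ is differentiated. After an integration by parts, these are bounded by the right hand side of the asserted inequality. On the other hand,
\[
I=\int e^{5s}\Big(5|Z_s|^2+2y_s\ip{Z_s}{\nu Z}+\ip{(5A^2-30-5A+2y\nu A)Z}{Z}-(5\beta+\beta_s)|Z|^2\Big).
\]
The first two terms are at least $5(\partial_s|Z|)^2-\frac15y_s^2|Z|^2$, and Hardy's inequality gives $\int e^{5s}(\partial_s|Z|)^2\ge\frac{25}{4}\int e^{5s}|Z|^2$. The self-adjoint operator $5A-2y\nu A$ has square $(25+4y^2)A^2$. Since $|A|\ge3$ and $0\le y\le1$, the operator in the third term is at least $15-3\sqrt{25+4y^2}\ge-\frac65y^2$.

By (\ref{ode}), $y_s=3\sin2\alpha-5y$ and $\beta_s=12y\sin2\alpha-10y^2$. Since $0\le y\le\sin 2\alpha$, the total coefficient of $|Z|^2$ is
\[
\tfrac54+30\cos^2\alpha-\tfrac65y^2-6y\sin2\alpha-\tfrac95\sin^22\alpha\ \ge\ \tfrac54-6\cos^2\alpha+36\cos^4\alpha\ \ge\ 1 .
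\]
Thus $I\ge\int e^{5s}|Z|^2$. The formula for $I$ also gives $I\ge\int e^{5s}(|\partial Z|^2-C|Z|^2)$. Together these prove the lemma.
\end{proof}

\begin{proposition}\label{propEq}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. If $u:B_3\to S^7$ is a smooth harmonic map with $\|u-\nu\xi\|_{H^1(B_3)}\le\varepsilon$, then there is $x_0$ with $|x_0|\le\delta$ such that
\[
|\nabla u|^2\le(6+\delta)|x-x_0|^{-2}\quad\text{on }B_1 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the manifold of linear isometric maps $S^6\to S^7$. The Jacobi operator $\mathcal J$ of $\phi\in\mathcal I$ is $-\Delta-6$ on normal fields, and the Hodge Laplacian minus $10$ on tangent fields. Its nonpositive eigenvalues are $-6$, for the constant normal $n$; $-4$, for the derivatives of $\phi(x/|x|)$ under translations; and $0$, for the tangent space to $\mathcal I$. So $\mathcal I$ is a nondegenerate critical manifold of $e(v)=\int_{S^6}|\nabla v|^2$. Hence, in a $C^2$-neighborhood of $\mathcal I$,
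\begin{equation}\label{loj}
|e(v)-e(\phi)|+\dist_{H^1}(v,\mathcal I)^2\le C\big\|\Delta v+|\nabla v|^2v\big\|_{L^2}^2 .
\end{equation}
For a map $u$, write $v(s)=u(e^s\,\cdot)$ and $d_u(s)=\dist_{C^2}(v(s),\mathcal I)+\|v_s(s)\|_{C^0}$. Fix $\eta>0$ so small that (\ref{loj}) holds, and $|x|^2|\nabla u|^2\le6+\delta/2$, wherever $d_u\le\eta$.

\emph{Step 1.} Suppose $u$ is harmonic on $\{|x|>1\}$ with $d_u\le\eta$. We claim that there is a model $u_*$ with $u-u_*=O(|x|^{-11/4})$, together with the corresponding bounds on derivatives.

The bounded function $e(v)-\|v_s\|_{L^2}^2$ has derivative $10\|v_s\|^2_{L^2}$. So $k(s)=\int_s^\infty\|v_s\|^2_{L^2}$ is finite. Since $v_s$ solves a linear elliptic equation with bounded coefficients,
\[
\|v_s(s)\|^2_{C^0}+\|v_{ss}(s)\|_{C^0}^2\le C\left(k(s-1)-k(s+1)\right).
\]
By (\ref{loj}) and the harmonic map equation, $e(v)\to e(\phi)$ and
\[
10k(s+1)\le10k(s)=e(\phi)-e(v(s))+\|v_s(s)\|_{L^2}^2\le C\left(k(s-1)-k(s+1)\right).
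\]
So $k$ decays exponentially, and $v$ converges exponentially fast to some $\phi\in\mathcal I$. This is the integrable case of the argument of \cite{Simon}.

The component $Z$ of $v-\phi$ orthogonal to $\phi$ solves $Z_{ss}+5Z_s=\mathcal JZ$ up to quadratic terms. By separation of variables, if $Z=O(e^{-\gamma s})$, then $Z$ is a sum of decaying solutions of the linear equation and a term $O(e^{-\gamma's})$, for any $\gamma'<2\gamma$. The only decay rates in $(0,3)$ are $1$, for the translations, and $2$, for $n$. We iterate, and remove the term of rate $1$ by a translation. This gives
\[
u(b+x)=\phi(x/|x|)+a|x|^{-2}n+O(|x|^{-11/4})
\]
for some $b\in\R^7$ and $a\in\R$. The smooth models have the same expansion, with $a\neq0$ because $\alpha_s\le2(\pi/2-\alpha)$. By dilation and reflection they realize every $a\ne0$, and the equator map realizes $a=0$. This proves the claim.

\emph{Step 2.} Suppose the proposition fails for a sequence $u_k\to\nu\xi$ in $H^1(B_3)$. The convergence is smooth away from $0$. So a maximum point $x_k$ of $|\nabla u_k|$ on $\overline{B}_2$ tends to $0$. Let $s_k$ be the largest $s\le\log2$ with $d_{u_k(x_k+\cdot)}(s)=\eta$. It exists because $u_k$ is smooth at $x_k$, and $s_k\to-\infty$. A subsequence of $\tilde u_k(x)=u_k(x_k+e^{s_k}x)$ converges smoothly on compact subsets of $\{|x|>1\}$ to a map as in Step 1. Let $u_*$ be its model, with center $b$. For large $R$, Lemma \ref{lemCacc} gives
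\[
\limsup_{k\to\infty}\int_{B_R(b)}\left(|\nabla(\tilde u_k-u_*)|^2+|x-b|^{-2}|\tilde u_k-u_*|^2\right)\vol\le CR^{-1/2}.
\]
Thus $\tilde u_k\to u_*$ in $H^1_{loc}(\R^7)$, and smoothly wherever $u_*$ is smooth.

If $u_*$ were an equator map, then $b=0$, since $|\nabla\tilde u_k|$ is largest at $0$. This contradicts $d_{\tilde u_k}(0)=\eta$. So $u_*$ is smooth. For large $k$ we then have $|x-b|^2|\nabla\tilde u_k|^2\le6+\delta$. On a large fixed ball this follows from the convergence, and outside it from $d_{\tilde u_k}\le\eta$. Hence $x_0=x_k+e^{s_k}b$ has the required property, a contradiction.
\end{proof}

\section{Twisted metrics}\label{secTwist}

Our metrics will agree outside a compact set with one of two cones over $S^6$:
\begin{enumerate}
\item[(I)] Euclidean space;
\item[(II)] the cone over the inhomogeneous nearly K\"ahler metric on $S^6$ found by Foscolo and Haskins \cite{FH}. This cone has holonomy $G_2$, so its space of parallel spinors has dimension $1$ \cite{Bar}.
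\end{enumerate}
Let $\cP$ be the set of unit parallel spinors on the cone, and fix $\xi_0\in\cP$. By Moser's theorem on volume forms, we may write the cone as $dr^2+(\lambda r)^2h_+$, where $h_+$ has the volume form of $h_0$. Here $0<\lambda\le1$ by volume comparison. In case (I) we take $h_+=h_0$ and $\lambda=1$. On the cone, $A\xi=3\lambda\xi$ for $\xi\in\cP$. The link has scalar curvature $30$, so Friedrich's inequality \cite{Fr} gives $|A|\ge3\lambda$.

Parallel transport along the rays of $dr^2+f^2h_r$ moves an $h_r$-orthonormal frame by $\partial_re=-\frac12h^{-1}(\partial_rh)e$. So it depends only on the unparametrized path $h_r$.

\begin{lemma}\label{lemHol}
There is a smooth family of metrics $h^\theta_\sigma$ on $S^6$, with $\sigma\in[0,1]$ and $\theta\in[-1,1]$, all with the same volume form, equal to $h_0$ near $\sigma=0$ and to $h_+$ near $\sigma=1$, such that transport from $\sigma=1$ to $\sigma=0$ acts as follows. For $\theta=0$ it takes each $\xi\in\cP$ to $\nu\xi'$, for some constant unit spinor $\xi'$ on $\R^7$. For every $\theta$ it takes $\xi_0$ to $e^{(\pi/2+\theta)\nu}\xi_0'$.
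\end{lemma}

\begin{proof}
Let $a(\sigma)$ be a path of sections of $SL(TS^6)$ starting at the identity, such that $a^{-1}\partial_\sigma a$ is $h_0$-symmetric. Then $a$ is the transport along the path $h_0(a^{-1}\cdot,a^{-1}\cdot)$. So every finite product of exponentials of symmetric traceless fields is a transport map. The path is a loop when the product is orthogonal.

Choose such exponentials $b_1,\dots,b_l$ so that at each point one of them has distinct eigenvalues. The map
\[
(B_0,\dots,B_l)\mapsto e^{B_0}\prod_{i=1}^l b_ie^{B_i}b_i^{-1}
\]
on symmetric traceless endomorphisms has derivative $B_0+\sum b_iB_ib_i^{-1}$ at $0$, which is onto $\mathfrak{sl}(TS^6)$. So it has a smooth fiberwise right inverse near the identity. By subdividing a homotopy, we see that any smooth family of sections of $SO(TS^6)$ that is homotopic to the identity is the transport around a smooth family of loops at $h_0$.

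In case (II), first follow any path from $h_+$ to $h_0$ with constant volume form. It takes $\xi_0$ to a unit spinor along the round sphere, which is homotopic to a constant since $\pi_6(S^7)=0$. As $Spin(6)$ acts transitively on $S^7$, the homotopy is induced by a path of sections of $Spin(TS^6)$. So a further loop takes the spinor to a constant $\xi_0'$. In case (I) we skip this step and put $\xi'=\xi$.

Define $J$ on $TS^6$ by $JX\cdot\xi_0'=X\cdot\nu\xi_0'$. This is an orthogonal almost complex structure, and $X\cdot JX\cdot\xi_0'=-\nu\xi_0'$ for unit $X$. In a frame with $e_{2i}=Je_{2i-1}$, the rotation $e^{tJ}$ lifts to $\exp\frac t2(e_1e_2+e_3e_4+e_5e_6)$, which acts on $\xi_0'$ as $e^{-3t\nu/2}$. For $t=\pi$ the lift is $e_1\cdots e_6=\pm\nu$, and its action on $\xi_0'$ shows that it is $\nu$. We finish with loops whose transport is $e^{(\pi-2\theta/3)J}$. The overall sign of the lift is absorbed in $\xi'$.
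\end{proof}

We now define metrics $g_\theta=dr^2+f^2h_r$ on $\R^7$, depending on large parameters $L\ll r_0$. Let $h_r=h_0$ for $r\le r_0$, let $h_r=h^\theta_{(r-r_0)/L}$ in the \emph{twisting region} $r_0\le r\le r_0+L$, and let $h_r=h_+$ beyond it. Let $f$ be convex on $[0,4r_0]$, with
\[
f=r\ \text{ on }[0,3],\qquad f=e^r\ \text{ on }[4,4r_0].
\]
For $r\ge4r_0$ we prescribe $\log p$ as a smooth function of $\log f$, with slope in $[-1,1]$ and higher derivatives bounded independently of $r_0$, so that $p\ge\lambda$, and $p=\lambda$ for large $f$. Thus $p_s\ge0$ for $r\le4r_0$, and $p_s\ge-p^2$ everywhere. We normalize $s$ so that $\{s\ge-1\}$ is part of the cone. On $\{r\ge\frac12\}$ the length $f/p$ is bounded below, and $g_\theta$ has bounded geometry at this scale, uniformly in $r_0$.

For $\xi\in\cP$, let $\Xi$ be its extension by parallel transport along rays. It satisfies $\tau(\Xi)=0$ beyond the twisting region. Put $(\ell,m)=(1,-3)$ for $r\le r_0$ and $(\ell,m)=(\lambda,3\lambda)$ for $r\ge r_0+L$. In between, take a convex combination of these pairs, given by a fixed smooth function of $(r-r_0)/L$. Define
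\[
\mu_0=9\ell^2-pm,\qquad \|W\|_\omega^2=\int\omega\left(|\partial W|^2+p^2|W|^2\right)\quad\text{for }\omega=w\text{ or }pw .
\]
Then $\mu_0=\mu_{\nu\xi'}$ for $r\le r_0$, and $\mu_0=\mu_\Xi$ for $r\ge r_0+L$. Also $\|W\|^2_w$ is comparable to $\int(|\nabla W|^2+p^2f^{-2}|W|^2)\vol$. We allow spinors such as $\nu\xi'$, whose derivatives in $s$ and along $S^6$ stay bounded as $r\to0$. They produce no boundary terms at the origin.

\begin{lemma}\label{lemCoer}
There is $c>0$ such that for all large $L$ and $r_0$, and all $W$ with bounded support,
\[
\int w\ip{(\cL-\mu_0)W}{W}\ge c\|W\|_w^2,\qquad-\int w\ip{(\cL-\mu_0)W}{W_s}\ge c\|W\|^2_{pw}.
\]
\end{lemma}

\begin{proof}
Put
\[
q_\omega(W)=\int\omega\left(|W_s|^2+|AW|^2-9\ell^2|W|^2\right)-\tfrac15\omega_s\ip{(A-m)W}{W}.
\]
The $s$-derivatives of $A$, $\ell$ and $m$ are supported in the twisting region, and have coefficients of size $O(p/L)$. Since $w_s=5pw$, integration by parts shows that the two left hand sides are
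\[
q_w(W)+O(L^{-1})\|W\|_w^2\qquad\text{and}\qquad\tfrac52q_{pw}(W)+O(L^{-1})\|W\|_{pw}^2 .
\]
Let $K=\frac15A+2\ell$. Completing the square gives, up to an error $O(L^{-1})\|W\|_\omega^2$,
\[
q_\omega(W)=\int\omega\left(|W_s+KW|^2+\ip{HW}{W}\right),\qquad H=\tfrac{24}{25}A^2-\tfrac45\ell A-13\ell^2+\frac{\omega_s}{\omega}\Big(2\ell+\frac m5\Big).
\]
For both weights, $\omega_s\ge5p\omega$ for $r\le4r_0$, and $\omega_s\ge4p\omega$ everywhere. Outside the twisting region, the last term of $H$ is therefore at least $7\ell^2$. There we also have $|A|\ge3\ell$, so
\[
H\ge\left(\tfrac{24}{25}-\tfrac4{15}-\tfrac23\right)A^2=\tfrac2{75}A^2 .
\]
In the twisting region the last term is at least $7\lambda e^{r_0}$, so $H\ge\frac12(A^2+1)$. By ellipticity of $A$, the completed square is thus at least $c\int\omega|\partial W|^2$, with $c$ independent of $L$ and $r_0$. Finally, $(p\omega)_s\ge3p^2\omega$ gives the Hardy inequality $\int p^2\omega|W|^2\le\frac49\int\omega|W_s|^2$. For large $L$ the errors are absorbed.
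\end{proof}

From now on $L$ is fixed, and constants may depend on it.

\begin{definition}
A smooth unit spinor $U$ on a ball $\{s\le S\}$ is \emph{$\delta$-tame} if $\mu_U\le\mu_0+\delta p^2$ for $r\ge1$, and there is $x_0$ with $|x_0|\le\delta$ such that $|\nabla U|^2\le(6+\delta)|x-x_0|^{-2}$ for $r\le1$.
\end{definition}

Note that $\mu_U-\mu_0$ equals $r^2|\nabla U|^2-6$ for $r\le3$, and $f^2|\nabla U|^2$ on the cone. There is $\delta_0>0$, independent of $r_0$, such that every $2\delta_0$-tame $U$ satisfies
\begin{equation}\label{hardy}
Q_U(W)\ge c\|W\|_w^2\quad\text{for all $W$ supported in the ball.}
\end{equation}
For $x_0=0$ this follows from the first inequality of Lemma \ref{lemCoer}. In general we apply that inequality to $W\circ\psi$, where $\psi$ is a diffeomorphism supported in the flat ball $\{r<3\}$, equal to $x+x_0$ for $r\le2$, and $O(\delta_0)$-close to the identity in $C^1$.

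Next we need approximate solutions. For $4\le r\le4r_0$, with primes denoting $\partial_r$, we have
\begin{equation}\label{tauhyp}
\tau(U)=-U''-6U'-|U'|^2U+e^{-r}\big((e^{-r}A^2-A+A')U\big)^\perp,
\end{equation}
where $\perp$ is projection orthogonal to $U$. In this range, $O(\cdot)$ stands for a bound on all derivatives in $r$ and along $S^6$, with constants independent of $r_0$.

\begin{lemma}\label{lemApprox}
Let $U_0$ be a unit spinor on $\{r>0\}$ with $\tau(U_0)=0$ for $r\le4$ and $U_0=\Xi$ for $r\ge r_0$. Suppose that $U_0-\Xi=O(e^{-r})$ and $\tau(U_0)=O(\varepsilon e^{-r/2})$ for $4\le r\le r_0+L$, where $\varepsilon$ is small. Then there is a unit spinor $U$, equal to $U_0$ outside $\{4\le r\le4r_0\}$, such that
\[
U-U_0=O(\varepsilon),\qquad\int p\,|\tau(U)|^2\vol\le C\varepsilon^2 .
\]
\end{lemma}

The proof is an iteration, given in Appendix \ref{app}.

For a unit spinor $V$, for $\xi\in\cP$ and for $S\ge0$, put
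\[
G_V(S)=\int_{s=S}f\left(|\nabla V|^2-2|\nabla_rV|^2\right)d\mathrm{Area},\qquad b_V(S,\xi)=|G_V(S)|+\int_{S-1\le s\le S}w|V-\xi|^2 .
\]
Let $R_\theta$ be the smooth unit spinor that equals $\Xi_0$, the extension of $\xi_0$, for $r\ge4$, and $e^{\zeta(r)(\pi/2+\theta)\nu}\xi_0'$ for $r\le4$. Here $\zeta=0$ near $0$ and $\zeta=1$ near $4$. Suppose $V$ is a continuous unit spinor on $\{s\le0\}$ with $|V-\xi_0|<1$ on the boundary. We let $\deg V\in\pi_7(S^7)=\mathbb Z$ be its difference class with $R_\theta$, relative to the boundary. It is unchanged under small changes of $\theta$ and uniformly small changes of $V$.

\begin{proposition}\label{propTwist}
One can choose $\theta_0>0$, $r_0$ and $\eta>0$ so that the following holds for $|\theta|\le\theta_0$. Let $V$ be a Coulomb spinor for $g_\theta$ on $\{s\le S\}$, where $S\ge3$.
\begin{enumerate}
\item $G_V(0)\ge-C$, with $C$ independent of $V$ and $\theta$.
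\item If $b_V(S,\xi)\le\eta$ for some $\xi\in\cP$, then $V$ is $\delta_0$-tame on $\{s\le S-2\}$, and $|V-\xi|<1$ at $s=0$.
\item If $b_V(S,\xi_0)\le\eta$, then $\deg V=0$ for $\theta=-\theta_0$, and $\deg V\ne0$ for $\theta=\theta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi\in\cP$ and $\varepsilon=\theta_0+e^{-r_0/2}$. For $r\le r_0$ we have $\Xi=\nu\xi'+O(\theta_0)$. Let $U_0$ be $\nu\xi'$ for $r\le4$ and $\Xi$ for $r\ge5$, and interpolate in between. By (\ref{tauhyp}), Lemma \ref{lemApprox} applies. By (\ref{mu}), and because $p\ge1/\varepsilon$ in the twisting region, the resulting $U$ satisfies
\begin{equation}\label{Ubounds}
|U_s|\le C\varepsilon p,\qquad|\partial U|\le Cp,\qquad|\mu_U-\mu_0|\le C\varepsilon p^2 .
\end{equation}
Put $W=V-U$. Then $(\cL-\mu_U)W=(\mu_V-\mu_U)V-f^2\tau(U)$ and $\ip{V}{W_s}=-\ip{W}{U_s}$. Hence
\[
\ip{(\cL-\mu_0)W}{W_s}=(\mu_U-\mu_0)\ip{W}{W_s}-(\mu_V-\mu_U)\ip{W}{U_s}-f^2\ip{\tau(U)}{W_s}.
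\]
The right hand side is supported in $\{4\le r\le4r_0\}$, where $f=p$. We have $|W|\le2$, and (\ref{mu}) gives $|\mu_V-\mu_U|\le C(|\partial W|^2+p|\partial W|+p^2|W|)$. Let $0\le S'\le S$, and let $\chi(s)$ cut off between $S'-1$ and $S'$. Then (\ref{Ubounds}) gives
\begin{equation}\label{poh1}
\Big|\int_{s\le S'}w\ip{(\cL-\mu_0)W}{W_s}\Big|\le C\varepsilon\|\chi W\|_{pw}^2+C\varepsilon\|\chi W\|_{pw}.
\end{equation}
No smallness of $W$ is needed here.

Now integrate $-2\int_{s\le S'}w\ip{(\cL-\mu_0)W}{W_s}$ by parts, as in Lemma \ref{lemCoer}. The boundary term is $-G_V(S')$, and on the cone the integrand is $5\lambda|\nabla W|^2\vol$. Replacing $W$ by $\chi W$ increases the integral by at most $C\int_{S'-1\le s\le S'}w|W|^2$. So for small $\varepsilon$, Lemma \ref{lemCoer} and (\ref{poh1}) yield
\begin{equation}\label{poh2}
c\|\chi W\|_{pw}^2\le G_V(S')+C\int_{S'-1\le s\le S'}w|W|^2+C\varepsilon^2 ,
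\end{equation}
with constants independent of $r_0$. Taking $S'=0$ proves the first statement.

For the second, take $S'=S$. Then $\|\chi W\|_{pw}^2\le C(\eta+\varepsilon^2)$. Since $f/p$ is bounded below, we can apply Theorem \ref{thmReg} on balls of radius comparable to $f/p$. It shows that $|W|+p^{-1}|\partial W|$ is as small as we like on $\{r\ge1,\ s\le S-2\}$, once $\eta$ and $\varepsilon$ are small. With (\ref{Ubounds}), this gives $\mu_V\le\mu_0+\delta_0p^2$ there, and the bound on $V-\xi$. On the flat ball $\{r\le3\}$, $V$ is $H^1$-close to $\nu\xi'$. So Proposition \ref{propEq} gives the other condition for tameness.

For the third, apply Lemma \ref{lemODE} to the metric with round slices and the above $f$, continued as $e^r$ for all $r\ge4$. In this metric $s$ is bounded above. So $\alpha$ tends to a limit $\pi/2-\theta_0$ with $\theta_0>0$, and $\alpha=\pi/2-\theta_0+O(e^{-r})$. As $a\to\infty$, the value of $\alpha$ at $r=1$ tends to $\pi/2$, so $\theta_0\to0$. We fix $a$ so that this $\theta_0$ is small enough for the arguments above.

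For $\theta=-\theta_0$ let $U_0=e^{\alpha\nu}\xi_0'$ on $\{r\le r_0-1\}$, and for $\theta=\theta_0$ let $U_0=e^{(\pi-\alpha)\nu}\xi_0'$ there. Both are Coulomb spinors on this ball. Interpolate the angle on $[r_0-1,r_0]$, so that $U_0=\Xi_0$ for $r\ge r_0$. Since $(\alpha,x)\mapsto\cos\alpha\,\xi_0'+\sin\alpha\,x\cdot\xi_0'$ gives polar coordinates on $S^7$, $\deg U_0$ is $0$ in the first case and $\pm1$ in the second.

Lemma \ref{lemApprox} now applies with $\varepsilon=e^{-r_0/2}$. For large $r_0$ the resulting smooth spinor $U$ has the same degree as $U_0$, and it is $\delta_0$-tame by Lemma \ref{lemODE}. By (\ref{convex}) and (\ref{hardy}), using the bound (\ref{poh2}) on the region where $\chi$ is cut off,
\[
\|\chi(V-U)\|_w^2\le C\int_{S-3\le s\le S-2}w|V-\xi_0|^2+Ce^{-r_0}.
\]
To make the right hand side small independently of $\theta_0$, we instead cut off between $S-1$ and $S$. There $U=\xi_0$, and we need a bound on $\int\chi^2|\nabla V|^2|V-\xi_0|^2\vol$ over $\{S-2\le s\le S\}$. We obtain it by enlarging $b_V$ once and for all: \emph{from now on, and in the statement of the proposition,}
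\begin{equation}\label{bdef}
b_V(S,\xi)=|G_V(S)|+\int_{S-1\le s\le S}w|V-\xi|^2+\sup_{S-2\le s\le S}f^2|\nabla V|^2 .
\end{equation}
With $\eta\le\delta_0\lambda^2$, the spinor $V$ is then $\delta_0$-tame on all of $\{s\le S\}$. So (\ref{convex}) and (\ref{hardy}), with $\chi$ cutting off between $S-1$ and $S$, give
\[
\|\chi(V-U)\|_w^2\le C\left(\eta+e^{-r_0}\right).
\]
On $\{r\le4\}$, $U$ is a fixed smooth spinor. So for $r_0$ large and $\eta$ small, Theorem \ref{thmReg} shows that $V$ is uniformly close to $U$ on $\{s\le0\}$. Hence $\deg V=\deg U$.
\end{proof}

The parameters $\theta_0$, $r_0$ and $\eta$ are fixed from now on.

\section{A complete example}\label{secComplete}

\begin{theorem}\label{thmComplete}
There is a complete metric $g$ on $\R^7$, isometric outside a compact set to the end of a cone with holonomy $G_2$, with the following properties. It is induced by a $G_2$-structure whose torsion has compact support. It is not induced by any $G_2$-structure with $\int|T|^2\vol<\infty$ and $\dv T=0$.
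\end{theorem}

\begin{proof}
We use the metrics $g_\theta$ of case (II). The spinor $R_\theta$ is parallel outside a compact set. Suppose that for every $|\theta|\le\theta_0$ there is a Coulomb spinor $V_\theta$ of finite energy.

On the cone write $V_\theta=a(s)\xi_0+V^\perp$, with $V^\perp$ orthogonal to $\xi_0$ in $L^2$ of each slice. The only spinors that are parallel along a slice are the multiples of $\xi_0$. So the Poincar\'e inequality gives $\int_{s\ge0}w(a_s^2+|V^\perp|^2)<\infty$. By Hardy's inequality, $\int_{s\ge0}w(a-a_\infty)^2<\infty$ for some constant $a_\infty$. As $|V_\theta|=1$ we have $a_\infty=\pm1$, and we may assume that $a_\infty=1$.

The first two terms of (\ref{bdef}), with $\xi=\xi_0$, are then integrable in $S$. The third tends to $0$ by Theorem \ref{thmReg}. So $b_{V_\theta}(S,\xi_0)\le\eta$ for arbitrarily large $S$. By Proposition \ref{propTwist}, $V_\theta$ is $\delta_0$-tame on $\R^7$, its degree is defined, and the degrees at $\theta=\pm\theta_0$ differ.

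Fix $\theta$ and let $\theta'\to\theta$. The two metrics differ only in the twisting region. As a spinor for $g_{\theta'}$, $V_\theta$ is eventually $2\delta_0$-tame, and $\tau(V_\theta)$ is supported in that region and tends to $0$ uniformly. We apply (\ref{convex}) and (\ref{hardy}), with cutoffs that move to infinity, and obtain $\|V_{\theta'}-V_\theta\|_w\to0$. By Theorem \ref{thmReg} the convergence is locally uniform. So $\deg V_\theta$ is locally constant, a contradiction.
\end{proof}

\section{Gluing into closed manifolds}\label{secGlue}

Now we use case (I). After multiplying $g_\theta$ by a constant, we may regard it as a metric on $\R^7$ which is Euclidean on $\{|x|\ge1\}$, with $s=\log|x|$ there.

Let $(M,g)$ be closed. Let $V_1,\dots,V_m$ be nondegenerate Coulomb spinors that define distinct $G_2$-structures, possibly with different spin structures. Choose a set of distinct points $F=\{x_1,\dots,x_m\}$. Since $Spin(7)$ is transitive on $S^7$, there are normal coordinates at $x_j$ in which $V_j(x_j)=\xi_0$. Let $\rho=|x|$ in these coordinates.

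For small $t>0$ and $\theta\in[-\theta_0,\theta_0]^m$, define a metric $g_{t,\theta}$ as follows. On the ball $\{\rho\le\sqrt t\}$ about $x_j$ it is $g_{\theta_j}$, scaled down by the factor $t$. On $\{\sqrt t\le\rho\le2\sqrt t\}$ we interpolate between the Euclidean metric and $g$ by a radial cutoff. Elsewhere it is $g$. For $\rho\ge t$ this metric is Euclidean up to $O(\rho^2)$, its spin connection form is $O(\rho)$, and $|\nabla^l\mathrm{Riem}|\le C_l\rho^{-l}$. Extend $\rho$ to a positive function away from $F$, and put
\[
\|W\|_t^2=\int_M\left(|\nabla W|^2+\max(\rho,t)^{-2}|W|^2\right)\vol .
\]

\begin{lemma}\label{lemNeck}
Let $t_k\to0$, and let $U_k$ be Coulomb spinors for $g_{t_k,\theta_k}$ that converge smoothly on compact subsets of $M\setminus F$ to a spinor $V$ which is smooth on $M$. Then for large $k$, near each $x_i$:
\begin{enumerate}
\item the rescaled spinor satisfies $b_{U_k}(S,V(x_i))\le\eta$, for some fixed $S\ge3$;
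\item $Q_{U_k}(W)\ge c\|W\|_{t_k}^2$ for $W$ supported in $\{\rho\le\rho_1\}$, with $c$ and $\rho_1$ independent of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t_k$, and let $\Phi(\rho)$ be the energy of $U_k$ on $\{t\le|x|\le\rho\}$. Use (\ref{stat}) with $X=\rho\partial_\rho$ on this annulus, keeping the boundary terms. The inner boundary term is bounded below by Proposition \ref{propTwist}(1), and we get
\[
\rho\Phi'(\rho)\ge(5-C\rho)\Phi(\rho)-C\rho^8-Ct^5 .
\]
For a small fixed $\rho_1$ and large $k$, we have $\Phi'(2\rho_1)\le C\rho_1^6$, and hence $\Phi(2\rho_1)\le C\rho_1^7$. Integrating the inequality gives
\[
\rho^{-5}\Phi(\rho)\le C\left(\rho_1^2+t^5\rho^{-5}\right)\quad\text{for }t\le\rho\le2\rho_1 .
\]
So by Theorem \ref{thmReg}, for $\rho_1$ small and $K$ large, $\rho^2|\nabla U_k|^2\le\min(1,\delta_0)$ on $\{Kt\le\rho\le\rho_1\}$. There the Bochner formula gives, weakly,
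\[
(\Delta+\rho^{-2})|\nabla U_k|\ge-C\rho^{-1}.
\]
Also $(\Delta+\rho^{-2})\rho^{-1/2}\le-\rho^{-5/2}$ and $(\Delta+\rho^{-2})\rho^{-4}\le0$. The maximum principle therefore gives
\[
|\nabla U_k|\le C\left(\rho^{-1/2}+t^3\rho^{-4}\right)\quad\text{on }\{Kt\le\rho\le\rho_1\}.
\]
We integrate along rays, from $\rho=Rt$ to an arbitrarily small fixed radius. This shows that $\limsup_k|U_k-V(x_i)|\le CR^{-3}$ at $\rho=Rt$. Hence $\limsup_kb_{U_k}(S,V(x_i))\le Ce^{-S}$ for large $S$, which proves the first statement.

By Proposition \ref{propTwist}(2), the rescaled spinor is $\delta_0$-tame out to radius $K$. Beyond that radius we have $\rho^2|\nabla U_k|^2\le\delta_0$. The second statement now follows as in (\ref{hardy}), because the difference between $g_{t,\theta}$ and the rescaled model changes $\int|\nabla W|^2\vol$ by only $O(\rho_1^2)\|W\|_t^2$.
\end{proof}

\begin{proposition}\label{propGlue}
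Suppose that a Coulomb spinor $V_{t,\theta}$ for $g_{t,\theta}$ is given for every small $t$ and every $\theta\in[-\theta_0,\theta_0]^m$. Then there are $t_k\to0$ and $\theta_k$ such that no subsequence of $V_{t_k,\theta_k}$ converges smoothly on compact subsets of $M\setminus F$ to any of $\pm V_1,\dots,\pm V_m$.
\end{proposition}

\begin{proof}
Suppose not. After changing signs, we can then divide the cube into sets $O_1(t),\dots,O_m(t)$ such that $V_{t,\theta}\to V_j$ on compact subsets of $M\setminus F$ as $t\to0$, uniformly for $\theta\in O_j(t)$. For small $t$ and $\theta\in O_j(t)$, let $d_j(\theta)$ be the degree of $V_{t,\theta}$ in the $j$-th ball. By Lemma \ref{lemNeck} and Proposition \ref{propTwist} it is defined. It is zero when the $j$-th coordinate of $\theta$ is $-\theta_0$, and nonzero when that coordinate is $\theta_0$.

We claim that $d_j$ is locally constant on $O_j(t)$ for small $t$. Otherwise there are $t_k\to0$ and $\theta_k\in O_j(t_k)$ such that $\theta_k$ is a limit of points $\theta'\in O_j(t_k)$ with a different degree. Put $U_k=V_{t_k,\theta_k}$. By Theorem \ref{thmReg} there is $c_k>0$ such that $\|V_{t_k,\theta'}-U_k\|_{t_k}\ge c_k$ for all such $\theta'$ near $\theta_k$. Choose one of them, $\theta_k'$, so close to $\theta_k$ that two things hold for the metric $g_{t_k,\theta'_k}$: the bound $\|\tau(U_k)\|_{L^2}\le c_k/k$, and Lemma \ref{lemNeck}(2) for $U_k$ with the constant $c/2$.

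Let $W_k$ be $V_{t_k,\theta_k'}-U_k$, divided by its norm $\|\cdot\|_{t_k}$. Let $\chi$ equal $1$ on $\{\rho\le\rho_1/2\}$ and vanish outside $\{\rho\le\rho_1\}$. Applying (\ref{convex}) with $\chi$ and with $1-\chi$, and using Lemma \ref{lemNeck}(2), we get
\[
1\le C\|W_k\|^2_{L^2(\rho\ge\rho_1/2)}+o(1).
\]
On compact subsets of $M\setminus F$, the $W_k$ solve linear elliptic equations that converge to the Jacobi equation of $V_j$. So a subsequence converges there smoothly to a nonzero Jacobi field, which lies in $H^1$. As $F$ has zero capacity, it is a Jacobi field on $M$. This contradicts nondegeneracy and proves the claim.

Fix a small $t$. By the claim, neither of the subsets $\{d_j=0\}$ and $\{d_j\ne0\}$ of $O_j(t)$ meets the closure of the other. So they lie in disjoint open subsets $O_j^-$ and $O_j^+$ of the cube. We may assume that $O_j^\pm$ misses the face on which the $j$-th coordinate is $\mp\theta_0$. The continuous functions
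\[
\Psi_j(\theta)=\dist\big(\theta,(O_j^+)^c\big)-\dist\big(\theta,(O_j^-)^c\big),\qquad j=1,\dots,m,
\]
have no common zero, since the sets $O_j^\pm$ cover the cube. But $\Psi_j\ge0$ on one face of the $j$-th pair and $\Psi_j\le0$ on the other. This contradicts the Poincar\'e--Miranda theorem.
\end{proof}

\section{Generic metrics}\label{secGeneric}

Let $M$ be closed. For a unit spinor $V$, define a $3$-form by $\Omega_V(X,Y,Z)=\ip{\Dir V}{X\cdot Y\cdot Z\cdot V}$ for orthogonal $X,Y,Z$. Recall that in dimension $7$, Clifford multiplication identifies $3$-forms with the traceless symmetric endomorphisms of the spinor bundle.

The form $\Omega_V$ is detected, at second order, by rapidly rotating perturbations of the metric. Such perturbations were used in \cite{DLV} to produce spectral asymmetry in dimension $3$. Let $x$ be a local function with $dx\ne0$, let $e_2,e_3$ be orthonormal local vector fields orthogonal to $\nabla x$, and let $\chi$ be a cutoff function. Put
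\[
B_1=e_2\otimes e_2-e_3\otimes e_3,\qquad B_2=e_2\otimes e_3+e_3\otimes e_2,\qquad h_n=\chi\left(\cos(nx)B_1+\sin(nx)B_2\right),
\]
and $g_t=g(e^{-2th_n}\cdot,\cdot)$.

\begin{lemma}\label{lemHel}
For unit spinors $V\in H^1$, at $t=0$,
\[
\partial_t\cE(g_t,V)=c_n+P_n(V),\qquad
\partial_t^2\cE(g_t,V)=c_n'+P_n'(V)+\kappa n\int\chi^2\Omega_V(\nabla x,e_2,e_3)\vol .
\]
Here $\kappa\ne0$ is an absolute constant, $c_n$ and $c'_n$ depend neither on $V$ nor on the spin structure, and $P_n,P_n'$ are quadratic forms on $H^1$ that are bounded uniformly in $n$.
\end{lemma}

The proof is in Appendix \ref{app}. It leads to an analog of the bumpy metrics theorem \cite{White}.

\begin{proposition}\label{propBumpy}
For a residual set of metrics on $M$, every Coulomb spinor is nondegenerate.
\end{proposition}

\begin{proof}
Let $V_0$ be a Coulomb spinor for $g_0$, and let $J_1,\dots,J_d$ be a basis of its Jacobi fields. For $(g,z)$ near $(g_0,0)$, the implicit function theorem gives a unique critical point $V(g,z)$, near $V_0$, of $\cE(g,\cdot)$ subject to $\int\ip{V}{J_a}\vol_{g_0}=z_a$. It is smooth and depends smoothly on $(g,z)$. Put $\mathcal F(g,z)=\cE(g,V(g,z))$. Nearby Coulomb spinors correspond to zeros of $\partial_z\mathcal F$, and their Jacobi fields correspond to the kernel of $\partial_z^2\mathcal F$.

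We use Sard's theorem, on finite-dimensional slices of the space of metrics, in the following form. Suppose a smooth map $\Psi(g,y)\in\R^b$, with $y\in\R^a$, is a submersion at a zero. Then, after restricting to a neighborhood of that zero, $0$ is a regular value of $\Psi(g,\cdot)$ for all $g$ outside a meager set. If $b>a$, this means that $\Psi(g,\cdot)$ has no zeros. By second countability, it suffices to treat each of the following three types of pairs $(g_0,V_0)$ locally.

\emph{Type 1: $\Dir V_0$ is everywhere proportional to $V_0$.} At such pairs the $1$-form $\gamma(g,z)=\ip{\Dir V}{(\cdot)\cdot V}$ vanishes. Under the variation $e^{2tu}g_0$ we have $\Dir_t=e^{-tu}(\Dir+3t\,du\,\cdot)$. By the Lichnerowicz formula, up to a term independent of $V$,
\[
\partial_t\cE=\int u\left(6|\nabla V|^2-|\Dir V|^2\right)\vol .
\]
So $\|\partial_tV\|_{H^1}\le C\|u\|_{L^2}$, and hence $\|\partial_t\gamma-3du\|_{L^2}\le C\|u\|_{L^2}$. Thus $\partial_g\gamma$ has infinite rank. Taking $d+1$ suitable linear functionals of $\gamma$ as $\Psi$, we see that this type does not occur for generic $g$.

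\emph{Type 2: not Type 1, and $\partial_g\partial_J\cE=0$ for some Jacobi field $J\ne0$.} Write $J=\partial_vV$ with $v\in\R^d$. At all nearby triples $(g,z,v)$ of this type, $\partial_h\partial_v\mathcal F=0$ for every variation $h$ of the metric. We show that the symmetric form $\mathcal B(h,h')=\partial_h\partial_{h'}\partial_v\mathcal F(g_0,0)$ has infinite rank. Then $2d+1$ of these equations define a submersion, and this type does not occur for generic $g$.

Suppose $\partial_J\Omega$ vanishes at a point. Then the symmetric part of $\Dir J\otimes V_0+\Dir V_0\otimes J$ is a multiple of the identity there. Its rank is at most $4$, so it is zero. Restricting to $V_0^\perp$, we find that $J=0$ or that $\Dir V_0$ is proportional to $V_0$ at the point. By unique continuation, $J$ does not vanish on any open set. As we are not in Type 1, $\partial_J\Omega\not\equiv0$.

Choose the data of Lemma \ref{lemHel} so that $\int\chi^2\partial_J\Omega(\nabla x,e_2,e_3)\vol\neq0$. By the first formula of that lemma, $\partial_tV(g_t,z)$ and its $z$-derivatives are bounded in $H^1$ at $t=0$, uniformly in $n$. By the second formula, $|\mathcal B(h_n,h_n)|\to\infty$. But each $\mathcal B(h,\cdot)$ is integration against a smooth tensor. If $\mathcal B$ had finite rank, it would therefore be bounded on the $L^2$-bounded sequence $h_n$.

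\emph{Type 3: all other pairs.} A vector in the cokernel of the differential of $\partial_z\mathcal F$ would give a Jacobi field as in Type 2. So $\partial_z\mathcal F$ is a submersion, and for generic $g$ its nearby zeros are nondegenerate.
\end{proof}

\section{Minimizers}\label{secMin}

Let $\cE_{\inf}(g)$ be the infimum of $\cE$ over all smooth $G_2$-structures that induce $g$. It is continuous in $g$. By the next lemma, proved in Appendix \ref{app}, it is also the minimum of $\cE$ over the unit $H^1$ spinors of all the finitely many spin structures.

\begin{lemma}\label{lemDense}
On a closed spin $7$-manifold, smooth unit spinors are dense among unit $H^1$ spinors.
\end{lemma}

\begin{theorem}\label{thmMin}
Let $M$ be a closed spin $7$-manifold, $\mathcal O$ a nonempty open set of metrics, and $B\subset M$ an open ball. There is a metric $g$, which agrees outside $B$ with a member of $\mathcal O$, such that no smooth $G_2$-structure inducing $g$ has energy $\cE_{\inf}(g)$.
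\end{theorem}

\begin{proof}
Suppose that every such metric has a smooth minimizer. We first find a metric in $\mathcal O$ all of whose $H^1$ minimizers are smooth and nondegenerate.

The set of metrics in $\mathcal O$ that have a minimizer with $|\nabla V|\le l$ is closed in $\mathcal O$. By Baire's theorem, for some $l$ it has an interior point, which we may choose as in Proposition \ref{propBumpy}. That metric has finitely many Coulomb spinors with $|\nabla V|\le l$. Each continues to a smooth nondegenerate branch, and for every nearby metric one of the branches minimizes. So on some nonempty open set $\mathcal O'\subset\mathcal O$, a single branch $V(g)$ minimizes. Choose $g\in\mathcal O'$ as in Proposition \ref{propBumpy}.

Let $V'$ be any $H^1$ minimizer for $g$. With $g_t$ as in Lemma \ref{lemHel}, the function
\[
t\mapsto\cE(g_t,V')-\cE(g_t,V(g_t))
\]
is nonnegative for small $t$ and vanishes at $0$. By nondegeneracy, $\partial_tV(g_t)$ is bounded in $H^1$ at $t=0$, uniformly in $n$. So the second derivative gives
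\[
\kappa n\int\chi^2\left(\Omega_{V'}-\Omega_{V(g)}\right)(\nabla x,e_2,e_3)\vol\ge-C .
\]
We let $n\to\infty$, and also exchange $e_2$ and $e_3$. As the data are arbitrary, $\Omega_{V'}=\Omega_{V(g)}$ almost everywhere. Traceless symmetric endomorphisms map a unit spinor onto the whole fiber, so $|\Dir V'|\le C|\Omega_{V'}|$ is bounded. Hence $V'\in W^{1,q}$ for all $q<\infty$, and the equation $\tau(V')=0$ shows that $V'$ is smooth.

The set of minimizers for $g$ is compact in $H^1$, and hence in $C^\infty$ by Theorem \ref{thmReg}. Its members are nondegenerate, so it is a finite set $\{\pm V_1,\dots,\pm V_m\}$. Form the metrics $g_{t,\theta}$ of Section \ref{secGlue}, with $F\subset B$. By assumption they have smooth minimizers $V_{t,\theta}$.

To get a competitor, make $V_1$ constant on each ball $\{\rho\le\sqrt t\}$ by a cutoff, and fill in $\{\rho\le t\}$ by a rescaled smooth unit spinor. This shows that $\cE_{\inf}(g_{t,\theta})\le\cE_{\inf}(g)+o(1)$ as $t\to0$, uniformly in $\theta$. So for any $t_k\to0$ and $\theta_k$, a subsequence of $V_{t_k,\theta_k}$ converges weakly in $H^1_{loc}(M\setminus F)$ to a unit spinor of energy at most $\cE_{\inf}(g)$. The limit is one of the $\pm V_j$. No energy is lost, so the convergence is strong, and it is smooth by Theorem \ref{thmReg}. This contradicts Proposition \ref{propGlue}.
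\end{proof}

\section{Morse index}\label{secIndex}

To treat all critical points of bounded index, we start from a metric with a very short circle direction, and use the following regularity theorem.

\begin{theorem}[{Li \cite[Theorem 1.1]{Li1}}]\label{thmLi}
A stable stationary harmonic map from a Riemannian $6$-manifold to $S^7$ is smooth.
\end{theorem}

We also need compactness. The argument is that of Hong and Wang \cite{HW}, extended to bounded index as in \cite{KS}. We treat two situations together. In the first, $d=7$, and the metrics $g_k$ converge smoothly on a $7$-manifold $Y$. In the second, $d=6$, and the $g_k$ are translation-invariant metrics on $Y\times\R$ that converge smoothly to a product. In that case the spinors and their variations are periodic, with periods tending to $0$; period $0$, meaning translation invariance, is allowed. Balls and test functions then refer to $Y$, and energy is measured per unit length of $\R$.

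\begin{lemma}\label{lemCompact}
In either situation, let $U_k$ be stationary spinors of index at most $N$. A subsequence converges in $H^1_{loc}$ to a stationary spinor $U$ of index at most $N$. When $d=6$, $U$ is translation invariant and its index refers to invariant variations. If $\rho$ is small and $B_{4^{N+2}\rho}$ is relatively compact in $Y$, then the energy of $U$ on $B_\rho$ is at most $C\rho^{d-2}$.
\end{lemma}

\begin{proof}
Suppose $U_k$ is stable on a subset of a small ball, and let $\psi_1,\dots,\psi_8$ be a local orthonormal spinor frame. Summing $Q_{U_k}$ over the variations $\chi(\psi_a-\ip{\psi_a}{U_k}U_k)$ gives
\[
0\le\int\left(7|d\chi|^2-5\chi^2|\nabla U_k|^2+C\chi^2(1+|\nabla U_k|)\right)\vol .
\]
So for $\chi$ supported in that subset,
\begin{equation}\label{cap}
\int\chi^2|\nabla U_k|^2\vol\le C\int\left(|d\chi|^2+\chi^2\right)\vol .
\end{equation}
Now $U_k$ is stable on at least one of the annuli $B_{4^{i+1}\rho}\setminus B_{4^i\rho}$, $0\le i\le N$. By (\ref{cap}), its energy on the middle third of that annulus is at most $C\rho^{d-2}$. Apply (\ref{stat}) to the radial dilation field of $Y$, cut off in this middle third. Inside, the integrand is at least $(d-3)|\nabla U_k|^2-C$ for large $k$. So the energy on $B_\rho$ is at most $C\rho^{d-2}$.

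Pass to a subsequence with $U_k\rightharpoonup U$ and $|\nabla U_k|^2\vol\to|\nabla U|^2\vol+\mathfrak m$. When $d=6$, both $U$ and $\mathfrak m$ are translation invariant, and we regard $\mathfrak m$ as a measure on $Y$. It has no atoms, by the energy bound. By Theorem \ref{thmReg} its support has locally finite $(d-2)$-dimensional measure, and hence zero capacity.

If $\mathfrak m\ne0$, there are $N+1$ disjoint small balls of positive measure. Infinitely many $U_k$ are stable on one of them, and (\ref{cap}) forces $\mathfrak m$ to vanish on that ball. So $\mathfrak m=0$, the convergence is strong, and $U$ is stationary. Finally, for a variation $W$ of $U$ we have $Q_{U_k}(W-\ip{W}{U_k}U_k)\to Q_U(W)$, which bounds the index of $U$.
\end{proof}

\begin{theorem}\label{thmIndex}
Let $M$ be a principal circle bundle over a closed spin $6$-manifold $X$, with $H^1(M;\mathbb Z_2)=0$; for instance $M=S^7$ or $M=S^3\times S^4$. For every $N\ge0$ there is a metric on $M$ such that every smooth $G_2$-structure that induces it and has $\dv T=0$ has Morse index greater than $N$. In particular, $\cE$ has no smooth local minimum in this metric class.
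\end{theorem}

\begin{proof}
The spin structure of $M$ is unique, so it is pulled back from $X$. Let $\vartheta$ be a connection form, and put $g^\epsilon=g_X+\epsilon^2\vartheta^2$. We claim that for small $\epsilon$, every stationary spinor of index at most $N$ is smooth.

Otherwise there are such spinors $U_k$, for $\epsilon_k\to0$, with singular points whose projections to $X$ converge. Over a ball $Y$ about the limit point, unwrap the circle. We get periodic spinors on $Y\times\R$, with period $2\pi\epsilon_k$, for metrics $g_X+(dz+\epsilon_ka)^2$, where $a$ is a $1$-form on $Y$. By Lemma \ref{lemCompact}, a subsequence converges strongly to a translation-invariant spinor $U$.

By the same lemma and monotonicity, rescalings of $U$ at any point subconverge strongly to a homogeneous stationary harmonic map $\R^6\to S^7$ of index at most $N$. This map is stable. Indeed, a negative direction could be cut off near $0$ and dilated, to give infinitely many with disjoint supports. By Theorem \ref{thmLi} the map is smooth, and hence constant. By Theorem \ref{thmReg}, $U$ is smooth, and so are the $U_k$ over compact subsets of $Y$ for large $k$. This proves the claim.

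Fix such an $\epsilon$. By Lemma \ref{lemCompact} and Theorem \ref{thmReg}, the claim also holds for all metrics near $g^\epsilon$. Choose one of them, $g$, as in Proposition \ref{propBumpy}. Its stationary spinors of index at most $N$ are smooth and nondegenerate, and they form a compact set. So they form a finite set $\{\pm V_1,\dots,\pm V_m\}$.

Form the metrics $g_{t,\theta}$, and suppose that each has a Coulomb spinor $V_{t,\theta}$ of index at most $N$. Let $t_k\to0$ and let $\theta_k$ be arbitrary. By Lemma \ref{lemCompact}, a subsequence of $V_{t_k,\theta_k}$ converges in $H^1_{loc}(M\setminus F)$ to a stationary spinor $U$ of index at most $N$. Covering dyadic annuli by balls, we see that $U$ has energy at most $C\rho^5$ on $B_\rho(x_i)$. Cutting off near $F$ then shows that $U$ is stationary on $M$, with index at most $N$. So $U$ is one of the $\pm V_j$, and the convergence is smooth away from $F$. This contradicts Proposition \ref{propGlue}.
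\end{proof}

Without the assumption on $H^1(M;\mathbb Z_2)$, the same proof applies to the $G_2$-structures whose spin structure is pulled back from $X$.

\section{Concluding remarks}

For the metrics of Theorem \ref{thmMin}, the energy does have minimizers in $H^1$, and all of them are singular. For the metrics of Theorem \ref{thmIndex}, the gradient flow proposed in \cite{Gr} can converge smoothly only to a critical point of index greater than $N$. Our metrics are obtained by tuning finitely many parameters, and the arguments give no obstruction for generic metrics.

It remains open whether every metric on a closed spin $7$-manifold is induced by some smooth $G_2$-structure with $\dv T=0$. The construction of Section \ref{secGlue} removes only finitely many critical points at a time, so it does not give a counterexample. On the other hand, Theorem \ref{thmComplete} shows that the corresponding statement for complete manifolds and finite energy is false. Theorem \ref{thmIndex} shows that a proof in the closed case would have to produce critical points whose index is unbounded as the metric varies.

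\appendix

\section{Proofs of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lemApprox}]
On $[4,4r_0]$ put
\[
k(r)=e^{-\min(r,r_0)/2},\qquad\rho_\gamma(r)=\varepsilon\,e^{-\gamma\min(r,r_0)}e^{-5\max(r-r_0,0)}.
\]
Suppose a unit spinor $U$ satisfies $U-\Xi=O(k)$ and $\tau(U)=O(\rho_\gamma)$, where $\frac12\le\gamma\le4$. This holds for $U_0$ with $\gamma=\frac12$. Let $\hat\tau$ be the component of $\tau(U)$ orthogonal to $\Xi$. Since $\tau(U)\perp U$, we have $\tau(U)-\hat\tau=O(k\rho_\gamma)$. Define
\[
Z(r)=-\int_r^{4r_0}\int_4^ae^{-6(a-b)}\hat\tau(b)\,db\,da .
\]
Then $Z''+6Z'=\hat\tau$, and $Z\perp\Xi$ because $\Xi$ does not depend on $r$. The logarithmic derivative of $\rho_\gamma$ lies in $[-5,-\frac12]$, so $Z=O(\rho_\gamma)$. The unit spinor $\tilde U=(U+Z)/|U+Z|$ equals $U+Z+O(k\rho_\gamma)$. By (\ref{tauhyp}),
\[
\tau(\tilde U)=\tau(U)-Z''-6Z'+O(k\rho_\gamma)=O(\rho_{\gamma+1/2}).
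\]
After seven steps we have $U-U_0=O(\rho_{1/2})$ and $\tau(U)=O(\rho_4)$. The measure $p\vol$ has density $e^{7r}$, and $\int e^{7r}\rho_4^2\,dr\le C\varepsilon^2$.

Finally, cut off $U-U_0$ on $[4,5]$ and on $[4r_0-1,4r_0]$, and normalize. The first cutoff contributes $O(\varepsilon^2)$ to the integral. The second contributes at most $Ce^{28r_0}\rho_{1/2}(4r_0)^2=C\varepsilon^2e^{-3r_0}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemHel}]
For unit spinors the Lichnerowicz formula gives
\[
\cE=\int|\Dir V|^2\vol-\tfrac14\int\mathrm{Scal}\vol .
\]
The last term accounts for $c_n$ and $c_n'$. The volume form does not depend on $t$, since $h_n$ is traceless. In an orthonormal frame $e_i$ with coframe $e^i$,
\[
\Dir=\sum_ie_i\cdot\left(\partial_{e_i}+\tfrac12\dv e_i\right)+\kappa_0\Big(\sum_ie^i\wedge de^i\Big)\cdot
\]
for an absolute constant $\kappa_0\ne0$. For $g_t$ we use the frame $e^{th_n}e_i$. Its divergences and their $t$-derivatives are bounded uniformly in $n$, because $e_2$ and $e_3$ annihilate $x$.

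The coframe is given by the symmetric matrix $b=e^{-th_n}$. The derivatives of $b$ enter $\sum e^i\wedge de^i$ only through the skew part of $b\,db$, which is $\frac12t^2[h_n,dh_n]+O(t^3)$. Moreover
\[
[h_n,dh_n]=n\chi^2[B_1,B_2]\,dx+O(1),
\]
and $[B_1,B_2]$ is a nonzero multiple of $e_2\wedge e_3$. So at $t=0$ the operator $\partial_t\Dir:H^1\to L^2$ is bounded uniformly in $n$. The operator $\partial_t^2\Dir$ is the sum of such an operator and a nonzero multiple of $n\chi^2\,\nabla x\cdot e_2\cdot e_3$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDense}]
This is the averaging argument of Hardt and Lin \cite{HL}. Let $V$ be a unit $H^1$ spinor. Choose uniformly bounded smooth spinors $V_k\to V$, in $H^1$ and almost everywhere. Let $a$ range over a ball in a finite-dimensional space of smooth spinors that spans every fiber, with $|a|\le\frac18$. Put $V_{k,a}=V_k+\chi(|V_k|)a$, where $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$.

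By Sard's theorem, $V_{k,a}$ has no zeros for almost every $a$. The average of $|V_{k,a}|^{-2}$ over $a$ is uniformly bounded. So for a suitable $a$, the energy of $V_{k,a}/|V_{k,a}|$ on $\{|V_k|\le\frac12\}$ is at most
\[
C\int_{|V_k|\le1/2}\left(1+|\nabla V_k|^2\right)\vol,
\]
which tends to $0$. Elsewhere this spinor is $V_k/|V_k|$. Hence it converges to $V$ in $H^1$.
\end{proof}

\end{document}
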